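\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sd}{{\rm Sd}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\dist}{{\rm dist}}

\title[Box complexes and the Alon--Frankl--Lov\'asz conjecture]{Box complexes of hypergraphs and the Alon--Frankl--Lov\'asz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C15, 05C65, Secondary 55P91, 55U10}

\begin{document}

\begin{abstract}
Alon, Frankl, and Lov\'asz proved that for a prime $r$, an $r$-uniform hypergraph whose box complex is $((t-1)(r-1)-1)$-connected is not $t$-colorable. They suggested that this holds for every $r$, and it is known for prime powers. We show that it fails for every other $r$. Moreover, for all $r$ and $c$ we determine the least chromatic number of an $r$-uniform hypergraph with a $c$-connected box complex. When $r$ is not a prime power, this number is $3$ if $r$ is twice a prime power and $c \ge 2r-5$, and it is $2$ in all remaining cases.
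\end{abstract}

\maketitle

\section{Introduction}

The {\it box complex $C(H)$ of an $r$-uniform hypergraph $H$} is a simplicial complex which records the complete $r$-partite subhypergraphs of $H$. Alon, Frankl, and Lov\'asz \cite{AFL} introduced it in 1986 in order to prove Erd\H{o}s's conjecture on the chromatic numbers of Kneser hypergraphs. Since then this complex and its variants have been a standard source of lower bounds in hypergraph coloring (see \cite{Alishahi}, \cite{AJ}, \cite{DKV}, \cite{Kriz}, and \cite{Lange}). In this paper we find, for every $r$, the best lower bound for the chromatic number in terms of the connectivity of $C(H)$.

Let us fix the terminology. Let $r \ge 2$. An {\it $r$-graph} $H$ is a finite set of vertices with a family of $r$-element subsets, called edges. It is {\it $t$-colorable} if the vertices can be colored with $t$ colors so that no edge is monochromatic, and $\chi(H)$ is the least such $t$. The vertices of $C(H)$ are the ordered edges $(x_1, \dots, x_r)$ of $H$. A set of ordered edges is a simplex if it is contained in a product $V_1 \times \dots \times V_r$ all of whose elements are ordered edges.

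The topological part of \cite{AFL} is the following statement for odd primes $r$. The authors suggested there that the restriction on $r$ is unnecessary.

\begin{conj}[Alon--Frankl--Lov\'asz] \label{conj}
Let $r, t \ge 2$ and let $H$ be an $r$-graph. If $C(H)$ is $((t-1)(r-1)-1)$-connected, then $H$ is not $t$-colorable.
\end{conj}

The case $r = 2$ is Lov\'asz's theorem \cite{Lovasz}. The case of prime powers follows from the Borsuk--Ulam theorem of \"Ozaydin \cite{Ozaydin} and Volovikov \cite{Volovikov}. For Kneser hypergraphs, the conclusion is true for every $r$, but the proof in \cite{AFL} passes from primes to their products by a combinatorial argument which does not apply to other hypergraphs.

For $c \ge 0$, let $m_r(c)$ be the least chromatic number of an $r$-graph whose box complex is $c$-connected. Conjecture \ref{conj} says that $m_r(c) \ge 1 + (c+2)/(r-1)$. We compute this function completely.

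\begin{thm} \label{thm main}
For all $r \ge 2$ and $c \ge 0$, we have
$$m_r(c) = \begin{cases}
1 + \big\lceil \frac{c+2}{r-1} \big\rceil & \text{if $r$ is a prime power,}\\
3 & \text{if $r = 2q$ for an odd prime power $q > 1$, and $c \ge 2r-5$,}\\
2 & \text{otherwise.}
\end{cases}$$
\end{thm}

Since $2r - 6 \ge r-2$ for $r \ge 6$, this settles the conjecture for each $r$.

\begin{cor} \label{cor main}
Conjecture \ref{conj} is true for $r$ if and only if $r$ is a prime power. For every other $r$ it fails already for $t = 2$, and there are $3$-colorable $r$-graphs whose box complexes have arbitrarily high connectivity.
\end{cor}

The second line of Theorem \ref{thm main} also contains a positive result beyond prime powers. For example, a $6$-graph with a $7$-connected box complex is never $2$-colorable. Here $7$ cannot be replaced by $6$, while the conjectured value was $4$.

Our method comes from Matsushita's work \cite{Matsushita} on Hedetniemi's conjecture. A box complex is normally used in one direction only: a coloring gives an equivariant map. Matsushita observed that the box complex of graphs has a left adjoint, namely a functor of Csorba \cite{Csorba}. Together with simplicial approximation, this turns an equivariant continuous map into a coloring. He used it to deduce a topological statement from a conjecture on graphs. We construct the left adjoint $A$ of $C$, and use it in the same way to convert Conjecture \ref{conj} into an equivalent problem about the symmetric group $\Sigma_r$.

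The group $\Sigma_r$ acts freely on $C(H)$ by permuting coordinates. Let $W$ be its representation $\{ x \in \RR^r \; | \; x_1 + \dots + x_r = 0\}$. For a finite free $\Sigma_r$-complex $K$, let $\ind_W(K)$ be the least $m$ for which there is a $\Sigma_r$-map from $|K|$ to the unit sphere $S(W^m)$ of the direct sum of $m$ copies of $W$. Recall that a {\it general Kneser $r$-graph} has the members of a set system as its vertices, and the families of $r$ pairwise disjoint members as its edges.

\begin{thm} \label{thm transfer}
Every $r$-graph $H$ with an edge satisfies $\chi(H) \ge \ind_W(C(H)) + 1$. Conversely, let $K$ be a non-empty finite free $\Sigma_r$-simplicial complex. For all sufficiently large $k$, $H = A(\Sd^k(K))$ is a general Kneser $r$-graph such that
$$|C(H)| \simeq_{\Sigma_r} |K| \quad \text{and} \quad \chi(H) = \ind_W(K) + 1.$$
\end{thm}

Thus the values in Theorem \ref{thm main} are attained by general Kneser $r$-graphs, although K\v{r}\'{\i}\v{z}'s combinatorial bound \cite{Kriz} holds in this class for every $r$. It will also follow that if $r$ is not a prime power, then no invariant of the $\Sigma_r$-homotopy type of $C(H)$ can certify that $\chi(H) \ge 4$.

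Our last result describes how much of the conjecture survives for general $r$.

\begin{thm} \label{thm survive}
Let $q$ be the largest prime power not exceeding $r$.
\begin{itemize}
\item[(1)] If $H$ is an $r$-graph, $t \ge 2$, and $C(H)$ is $((t-1)(q-1)-1)$-connected, then in every assignment of $t$ colors to the vertices, some edge has $q$ vertices of one color.
\item[(2)] There is a number $t$, depending only on $r$, with the following property. For every $c$ there are an $r$-graph with a $c$-connected box complex and an assignment of $t$ colors to its vertices in which no edge has $q+1$ vertices of one color.
\end{itemize}
\end{thm}

We now explain the relation to earlier work. For $r = 2$, Theorem \ref{thm transfer} is due to Csorba \cite{Csorba} and Matsushita \cite[Corollary 5.2]{Matsushita}; see also Dochtermann--Schultz \cite{DS} and Wrochna \cite{Wrochna}. The functor $A$ is a hypergraph version of the twisted products of \cite{DS}, and the covering argument in Lemma \ref{lem diagonal} is adapted from Dochtermann \cite{Dochtermann}.

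That equivariant obstructions vanish when $r$ is not a prime power was discovered by \"Ozaydin \cite{Ozaydin}, in his study of the topological Tverberg conjecture. We quote two strong forms of this phenomenon, due to Avvakumov--Karasev--Skopenkov \cite{AKS} and Avvakumov--Kudrya \cite{AKu} (Theorem \ref{thm quoted}). The latter excludes twice prime powers. To our knowledge, Avvakumov and Karasev \cite{AKa} were the first to observe that these are true exceptions. Theorem \ref{thm main} requires the exact dimension at which the obstruction appears, and we determine it in Propositions \ref{prop existence} and \ref{prop twice}.

Section 2 collects notation. Section 3 constructs the functor $A$ and computes the homotopy type of $C(A(K))$. Section 4 proves an approximation theorem and deduces Theorem \ref{thm transfer}. Section 5 studies equivariant maps to the spheres $S(W^m)$. Theorems \ref{thm main} and \ref{thm survive} are proved in Sections 6 and 7.

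\section{Preliminaries}

Background on the topological method can be found in \cite{Matousek}, and background on equivariant homotopy theory in \cite{tomDieck}. We write $[n] = \{ 1, \dots, n\}$ and $\Sigma = \Sigma_r$. For a set $V$, the group $\Sigma$ acts on $V^r$ by $(gx)_{g(i)} = x_i$, and $p_i : V^r \to V$ denotes the $i$-th projection.

\subsection{Hypergraphs}
It is convenient to allow repeated vertices in an edge. An {\it $r$-relation} $H$ is a finite set $V(H)$ with a $\Sigma$-invariant subset $E(H)$ of $V(H)^r$. We identify $r$-graphs with the $r$-relations in which every element of $E(H)$ has $r$ distinct entries. A {\it homomorphism} $H \to H'$ is a map $V(H) \to V(H')$ which, applied to each coordinate, sends $E(H)$ into $E(H')$.

Let $N_t$ be the $r$-relation on $[t]$ consisting of all non-constant tuples. Then an $r$-graph $H$ is $t$-colorable if and only if there is a homomorphism $H \to N_t$.

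\subsection{Simplicial complexes}
All simplicial complexes and posets are finite. We write $FK$ for the poset of non-empty simplices of $K$, $\Delta(P)$ for the complex of chains of a poset $P$, and $\Sd(K) = \Delta(FK)$. We identify $|\Sd^k(K)|$ with $|K|$, so that the diameters of the simplices of $\Sd^k(K)$ tend to $0$. For vertices $v$ and $w$, $\dist(v,w)$ is their distance in the $1$-skeleton, and $v \approx w$ means $\dist(v,w) \le 1$.

A $\Sigma$-simplicial complex $K$ is {\it free} if $\Sigma$ acts freely on $|K|$. We use two standard facts. A free $\Sigma$-complex of dimension at most $n$ has a $\Sigma$-map to every $(n-1)$-connected $\Sigma$-space. A $\Sigma$-map between free $\Sigma$-complexes which is a homotopy equivalence is a $\Sigma$-homotopy equivalence.

Let $E_n$ be the join of $n+1$ copies of the discrete set $\Sigma$. It is a free $\Sigma$-simplicial complex which is $n$-dimensional and $(n-1)$-connected.

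\section{Box complexes of hypergraphs and their left adjoint}

The definition of the box complex extends to $r$-relations without change.

\begin{dfn}
For an $r$-relation $H$, $C(H)$ is the $\Sigma$-simplicial complex with vertex set $E(H)$ in which $\sigma$ is a simplex if and only if $p_1(\sigma) \times \dots \times p_r(\sigma) \subset E(H)$.
\end{dfn}

If $H$ is an $r$-graph, then the sets $p_1(\sigma), \dots, p_r(\sigma)$ are pairwise disjoint. Hence no element $g \ne 1$ preserves a non-empty simplex, and $C(H)$ is free.

\begin{dfn}
Let $K$ be a $\Sigma$-simplicial complex. The vertex set of $A(K)$ is the set of orbits of the diagonal action of $\Sigma$ on $V(K) \times [r]$. We write $[v,i]$ for the orbit of $(v,i)$. For $v = (v_1, \dots, v_r) \in V(K)^r$ put
$$u(v) = \big( [v_1,1], \dots, [v_r,r] \big),$$
and let $E(A(K))$ be the set of all $u(v)$ such that $\{ v_1, \dots, v_r\}$ is a simplex of $K$. The $v_i$ need not be distinct.
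\end{dfn}

We have $g \cdot u(v) = u(w)$, where $w_{g(i)} = g v_i$. Thus $A(K)$ is an $r$-relation.

\begin{prop} \label{prop adjoint}
The functor $A$ is left adjoint to $C$. That is, homomorphisms $A(K) \to H$ correspond naturally and bijectively to $\Sigma$-simplicial maps $K \to C(H)$.
\end{prop}
\begin{proof}
A map $\varphi : V(K) \to V(H)^r$ is equivariant if and only if $\varphi(gv)_{g(i)} = \varphi(v)_i$ for all $g$, $v$, and $i$. So the formula $f([v,i]) = \varphi(v)_i$ gives a bijection between equivariant maps $\varphi$ and maps $f : V(A(K)) \to V(H)$. The map $f$ is a homomorphism if and only if
$$\big( \varphi(v_1)_1, \dots, \varphi(v_r)_r \big) \in E(H)$$
whenever $v_1, \dots, v_r$ lie in a simplex $\sigma$ of $K$. This says exactly that each $\varphi(\sigma)$ is a simplex of $C(H)$.
\end{proof}

The unit of this adjunction is the $\Sigma$-simplicial map
$$\eta : K \to C(A(K)), \quad v \mapsto u(v, \dots, v).$$
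We shall show that it is a homotopy equivalence if $K$ is free and finely subdivided. The proof goes through an auxiliary complex which does not involve the group action.

For a poset $P$, let $D(P)$ be the following simplicial complex. Its vertices are the tuples $v \in P^r$ with pairwise comparable entries, where equal elements count as comparable. A set $\sigma$ of vertices is a simplex if $v_i$ and $w_j$ are comparable for all $v, w \in \sigma$ and all $i \ne j$. Then $D$ is a functor, and the diagonal is a natural simplicial map $\delta : \Delta(P) \to D(P)$.

\begin{lem} \label{lem homotopy}
If $f, f' : P \to Q$ are order-preserving maps and $f \le f'$, then $D(f)$ and $D(f')$ are homotopic.
\end{lem}
\begin{proof}
Change the values of $f$ to those of $f'$ one element at a time, going down a linear extension of $P$. All intermediate maps preserve the order. So we may assume that $f$ and $f'$ differ only at one element $z$.

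Let $x, y \in P$ be comparable. Then $f(x)$ and $f'(y)$ are comparable. Indeed, $f(x) = f'(x)$ if $x \ne z$, $f'(y) = f(y)$ if $y \ne z$, and $f(z) \le f'(z)$. Therefore $D(f)(\sigma) \cup D(f')(\sigma)$ is a simplex for every simplex $\sigma$, and the two maps are joined by a linear homotopy.
\end{proof}

\begin{lem} \label{lem diagonal}
Let $L$ be a simplicial complex and $P = F(\Sd(L))$. Then the map $\delta : \Sd^2(L) = \Delta(P) \to D(P)$ is a homotopy equivalence.
\end{lem}
\begin{proof}
The elements of $P$ are the non-empty chains in $FL$, ordered by inclusion. For $\tau \in FL$, let $P_\tau$ be the subposet of chains having a member which contains $\tau$. For a vertex $x$ of $L$ we write $P_x = P_{\{ x\}}$. If $\tau$ is a non-empty set of vertices, then $\bigcap_{x \in \tau} P_x$ equals $P_\tau$ if $\tau \in L$, and is empty otherwise.

For $a \in P_\tau$, let $\rho(a)$ be the set of members of $a$ which contain $\tau$. The inclusions
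$$a \supset \rho(a) \subset \rho(a) \cup \{ \tau\} \supset \{ \tau\}$$
connect the identity of $P_\tau$ to a constant map through order-preserving maps. Hence $\Delta(P_\tau)$ is contractible, and so is $D(P_\tau)$ by Lemma \ref{lem homotopy}.

Next we show that the subcomplexes $D(P_x)$ cover $D(P)$. Let $\sigma$ be a simplex of $D(P)$ and $v \in \sigma$. The set $b = v_1 \cup v_2$ is a chain in $FL$. Choose a vertex $x$ of its smallest member. For $w \in \sigma$ and $j \in [r]$, the chain $w_j$ is comparable with $v_1$ or with $v_2$. So it has a member in common with $b$, and $w_j \in P_x$. Thus $\sigma \in D(P_x)$. Applying this to images under $\delta$, we see that the subcomplexes $\Delta(P_x)$ cover $\Delta(P)$.

The map $\delta$ respects these two covers, and it is a homotopy equivalence between each pair of corresponding intersections. Hence it is a homotopy equivalence (see Section 4.G of \cite{Hatcher}).
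\end{proof}

\begin{thm} \label{thm unit}
Let $L$ be a $\Sigma$-simplicial complex and $K = \Sd^2(L)$. Suppose that $\dist(x,gx) \ge 7$ for every vertex $x$ of $K$ and every $g \ne 1$. Then $A(K)$ is a general Kneser $r$-graph, and $\eta : K \to C(A(K))$ is a $\Sigma$-homotopy equivalence.
\end{thm}
\begin{proof}
Put $P = F(\Sd(L))$. Two vertices of $K = \Delta(P)$ satisfy $x \approx y$ if and only if they are comparable in $P$. So $u$ maps the vertex set of $D(P)$ onto $E(A(K))$. The hypothesis implies that $K$ is free, and we use it in the form
\begin{equation} \label{eq far}
\dist(gx, g'x) \le 6 \; \Longrightarrow \; g = g'.
\end{equation}
If $v$ is a vertex of $D(P)$ and $[v_i,i] = [v_j,j]$, then $v_j = g v_i$ and $j = g(i)$ for some $g$. By \eqref{eq far} we have $g = 1$ and $i = j$. Hence $A(K)$ is an $r$-graph.

\vspace{2mm} \noindent
{\it Claim.} Let $v$ and $z$ be vertices of $D(P)$, and let $J \subset [r]$ have at least $r-1$ elements. If $[v_j,j] = [z_j,j]$ for all $j \in J$, then $v_j = z_j$ for all $j \in J$.

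\vspace{2mm}
To see this, write $z_j = g_j v_j$ with $g_j(j) = j$. For $j, l \in J$ we have $g_j v_j \approx g_l v_l \approx g_l v_j$, and hence $g_j = g_l$. This common permutation fixes at least $r-1$ points, so it is the identity. The claim follows.

The case $J = [r]$ shows that $u$ is a bijection between the vertex sets of $D(P)$ and $C(A(K))$. It sends simplices to simplices by definition. Conversely, suppose that $u(\sigma)$ is a simplex, and let $v, w \in \sigma$. Fix $i$ and replace the $i$-th entry of $u(v)$ by $[w_i,i]$. The result belongs to $E(A(K))$, so it is $u(z)$ for a vertex $z$ of $D(P)$. By the claim, $z_j = v_j$ for $j \ne i$. Moreover, $z_i = h_i w_i$ for some $h_i \in \Sigma$ fixing $i$. Therefore
\begin{equation} \label{eq mix}
h_i w_i \approx v_j \quad \text{for all } j \ne i.
\end{equation}
The sequence $h_i w_1 \approx h_i w_i \approx v_j \approx v_1$ shows that $\dist(h_i w_1, v_1) \le 3$ for every $i$. By \eqref{eq far}, $h_1 = \dots = h_r$. Since $h_i$ fixes $i$, all of them are the identity. Now \eqref{eq mix} says that $\sigma$ is a simplex of $D(P)$.

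Thus $u : D(P) \to C(A(K))$ is an isomorphism, and $\eta = u \circ \delta$ is a homotopy equivalence by Lemma \ref{lem diagonal}. Both of its ends are free, so it is a $\Sigma$-homotopy equivalence.

It remains to represent $A(K)$ by a set system. Let $G$ be the graph on $V(A(K))$ in which two distinct vertices are adjacent if they lie in a common edge of $A(K)$. Every neighbor of $[x,i]$ can be written as $[y,j]$ with $y \approx x$ and $j \ne i$. So an $r$-clique of $G$ can be written as $[x_1,i_1], \dots, [x_r,i_r]$ with $x_a \approx x_1$ for all $a$. For $a \ne b$ there is $g$ with $g x_b \approx x_a$ and $g(i_b) \ne i_a$. Since $\dist(gx_b, x_b) \le 3$, we have $g = 1$. Hence the $x_a$ form a chain and the $i_a$ are distinct. This shows that the edges of $A(K)$ are exactly the $r$-cliques of $G$.

Assign to each vertex $y$ of $G$ the set consisting of $\{ y\}$ and all non-adjacent pairs containing $y$. These sets are distinct, and two of them are disjoint if and only if the vertices are adjacent. So $A(K)$ is the general Kneser $r$-graph of this set system.
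\end{proof}

\section{Equivariant maps and colorings}

We next compare $C(N_t)$ with a sphere. Identify $W^{t-1}$ with the space of real $t \times r$ matrices whose row sums and column sums are all zero. The group $\Sigma$ permutes the columns. The following lemma is the usual first step in proofs of lower bounds, and goes back to \cite{AFL}.

\begin{lem} \label{lem sphere}
For $t \ge 2$ there is a $\Sigma$-map $|C(N_t)| \to S(W^{t-1})$.
\end{lem}
\begin{proof}
Send a vertex $x \in [t]^r$ to the matrix with entries $1$ at the positions $(x_i,i)$ and $0$ elsewhere, and extend linearly over simplices. Each matrix $M$ in the image is non-negative and has column sums $1$. Subtracting from each row its mean, we obtain an element of $W^{t-1}$.

Suppose that this element is zero at a point of a simplex $\sigma$. Then all columns of $M$ are equal, so some row, say the $a$-th, is positive. This means that $a \in p_i(\sigma)$ for every $i$, which is impossible since $(a, \dots, a) \notin E(N_t)$. So we can normalize and obtain the required map.
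\end{proof}

In the other direction we have the following form of simplicial approximation.

\begin{prop} \label{prop approximation}
Let $K$ be a $\Sigma$-simplicial complex. If there is a $\Sigma$-map $f : |K| \to S(W^{t-1})$, then for all sufficiently large $k$ there is a $\Sigma$-simplicial map $\Sd^k(K) \to C(N_t)$.
\end{prop}
\begin{proof}
Let $\mu_i(z)$ be the largest entry in the $i$-th column of $f(z)$. Since this column has sum zero, $\mu_i(z) \ge 0$, with equality only if the column vanishes. By compactness there is $\varepsilon > 0$ such that $\sum_i \mu_i(z) \ge \varepsilon$ for all $z$. Let $k$ be so large that every entry of $f$ varies by less than $\varepsilon/2r$ on each simplex of $\Sd^k(K)$. The same is then true of each $\mu_i$.

For a vertex $v$ of $\Sd^k(K)$, let $\varphi(v)_i$ be the least $a \in [t]$ with $f(v)_{a,i} = \mu_i(v)$. This defines an equivariant map $\varphi$ to $[t]^r$. Suppose that $v_1, \dots, v_r$ lie in a simplex and that $\varphi(v_i)_i = a$ for every $i$. For a point $z$ of this simplex we have
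$$f(z)_{a,i} > f(v_i)_{a,i} - \frac{\varepsilon}{2r} = \mu_i(v_i) - \frac{\varepsilon}{2r} > \mu_i(z) - \frac{\varepsilon}{r}.$$
Summing over $i$, we find that the $a$-th row of $f(z)$ has a positive sum, a contradiction. Hence $\varphi$ is a simplicial map to $C(N_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm transfer}]
A $t$-coloring of $H$ induces a $\Sigma$-simplicial map $C(H) \to C(N_t)$. So Lemma \ref{lem sphere} gives $\ind_W(C(H)) \le \chi(H) - 1$.

Let $K$ be free. By compactness, the elements $g \ne 1$ move all points of $|K|$ by at least a fixed positive distance. Hence $\Sd^k(K)$ satisfies the hypothesis of Theorem \ref{thm unit} for large $k$. Then $H = A(\Sd^k(K))$ is a general Kneser $r$-graph with $|C(H)| \simeq_\Sigma |K|$, and the first part gives $\chi(H) \ge t$, where $t = \ind_W(K) + 1$. On the other hand, for large $k$ Proposition \ref{prop approximation} gives a $\Sigma$-simplicial map $\Sd^k(K) \to C(N_t)$. Its adjoint under Proposition \ref{prop adjoint} is a $t$-coloring of $H$.
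\end{proof}

\begin{cor} \label{cor reduction}
For all $r \ge 2$ and $c \ge 0$ we have $m_r(c) = \ind_W(E_{c+1}) + 1$.
\end{cor}
\begin{proof}
If $C(H)$ is $c$-connected, then it receives a $\Sigma$-map from $E_{c+1}$, and hence $\chi(H) \ge \ind_W(E_{c+1}) + 1$. Theorem \ref{thm transfer} with $K = E_{c+1}$ shows that equality can hold.
\end{proof}

\section{Equivariant maps to $S(W^m)$}

We begin with the two results which we quote.

\begin{thm} \label{thm quoted}
Let $K$ be a finite free $\Sigma_r$-simplicial complex.
\begin{itemize}
\item[(1)] {\rm (Avvakumov--Karasev--Skopenkov \cite{AKS})} If $r$ is not a prime power, then there is a $\Sigma_r$-map $|K| \to S(W^2)$.
\item[(2)] {\rm (Avvakumov--Kudrya \cite{AKu})} If $r$ is neither a prime power nor twice a prime power, then there is a $\Sigma_r$-map $|K| \to S(W)$.
\end{itemize}
\end{thm}

In these papers the targets are the complements of the diagonals in $(\RR^2)^r$ and $\RR^r$, which retract equivariantly onto $S(W^2)$ and $S(W)$.

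Our task is to decide when $E_n$ maps to $S(W)$ if $r$ is twice a prime power. For the existence part we carry out \"Ozaydin's transfer argument \cite{Ozaydin} in stable cohomotopy instead of cohomology. The second half of the proof is the standard fact that the stable cohomotopy Euler class is a complete obstruction in the metastable range (see \cite{CJ}).

\begin{prop} \label{prop existence}
Suppose that $r$ is not a prime power. Every finite free $\Sigma$-complex $X$ with $\dim X \le 2r-5$ has a $\Sigma$-map to $S(W)$.
\end{prop}
\begin{proof}
We work with stable $\Sigma$-maps (see Chapter II of \cite{tomDieck}), and write $S^V$ for the one-point compactification of a representation $V$. Let $a : S^0 \to S^W$ be the inclusion of $\{ 0, \infty\}$. We first show that the composite $X_+ \to S^0 \to S^W$ is stably null.

Let $P$ be a Sylow subgroup of $\Sigma$. Its orbits on $[r]$ have prime power cardinality, so $P$ is not transitive and fixes a non-zero vector of $W$. The ray through this vector gives a $\Sigma$-null-homotopy of the composite $(\Sigma/P)_+ \to S^0 \to S^W$. Let $\beta_P$ be the stable map $S^0 \to (\Sigma/P)_+ \to S^0$ given by the transfer followed by the projection. Then $a \beta_P = 0$, and the underlying degree of $\beta_P$ is the index of $P$.

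The indices of the Sylow subgroups have greatest common divisor $1$. So some integral combination $\beta$ of the $\beta_P$ has underlying degree $1$. Put $\zeta = 1 - \beta$. Then $a = a \zeta^n$ for all $n$, and $\zeta$ has underlying degree $0$. Hence $\zeta$ acts as zero on the equivariant stable cohomotopy of $\Sigma_+ \wedge S^i$.

We show by induction that $\zeta^{i+1}$ vanishes on the skeleton $X^{(i)}$. As $\zeta^i$ vanishes on $X^{(i-1)}$, its restriction to $X^{(i)}$ is pulled back from $X^{(i)}/X^{(i-1)}$. This quotient is a wedge of copies of $\Sigma_+ \wedge S^i$, so one more factor $\zeta$ annihilates the class. It follows that $a = a\zeta^{\dim X + 1}$ vanishes on $X$.

Consequently there is a representation $V$ such that the map $X_+ \wedge S^V \to S^{V \oplus W}$ given by the inclusion $\iota : S^V \to S^{V \oplus W}$ is $\Sigma$-null-homotopic. A null-homotopy is a $\Sigma$-map from $X$ to the space $Z$ of paths in $\Omega^V S^{V \oplus W}$ from $\iota$ to the constant map. There is also a $\Sigma$-map $j : S(W) \to Z$, where $j(w)$ is the path whose value at time $s \in [0,\infty]$ is the map $v \mapsto (v, sw)$.

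If we forget the action, then $j$ is equivalent to the iterated suspension map
$$S^{r-2} \to \Omega^{d+1} S^{d+r-1}, \quad d = \dim V.$$
By the Freudenthal theorem this map is $(2r-5)$-connected. Since $X$ is free and has dimension at most $2r-5$, the map $X \to Z$ lifts through $j$ up to $\Sigma$-homotopy, one orbit of cells at a time.
\end{proof}

For non-existence we use the following well-known facts. Let $p$ be a prime, let $U$ be an elementary abelian $p$-group, and take cohomology with coefficients in $\FF_p$.
\begin{itemize}
\item[(a)] The quotient of $H^*(BU)$ by its nilpotent elements is a polynomial ring. The Euler class of a representation of $U$ without non-zero fixed vectors is a product of non-zero linear forms in this ring, and hence is non-zero there.
\item[(b)] If $X$ is an $(n-1)$-connected free $U$-complex, then $H^i(BU) \to H^i(X/U)$ is bijective for $i < n$ and injective for $i = n$.
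\end{itemize}
They give at once the theorem of \"Ozaydin \cite{Ozaydin} and Volovikov \cite{Volovikov}.

\begin{prop} \label{prop prime power}
If $r = p^k$, then an $(m(r-1)-1)$-connected free $\Sigma$-complex $X$ has no $\Sigma$-map to $S(W^m)$.
\end{prop}
\begin{proof}
Let $U = (\ZZ/p)^k$ act regularly on $[r]$. By (a) and (b), the vector bundle over $X/U$ associated to $W^m$ has a non-zero Euler class. So it has no nowhere vanishing section.
\end{proof}

The next proposition shows that Proposition \ref{prop existence} is sharp for twice a prime power. The obstruction is that a Pontryagin class has no square root of the required symmetry.

\begin{prop} \label{prop twice}
Let $r = 2q$, where $q = p^k$ for an odd prime $p$ and $k \ge 1$. Then a $(2r-5)$-connected free $\Sigma$-complex $X$ has no $\Sigma$-map to $S(W)$.
\end{prop}
\begin{proof}
Identify $[r]$ with two copies of $(\ZZ/p)^k$. Let $U = (\ZZ/p)^k \times (\ZZ/p)^k$ act by translating the two copies independently, and let $\tau \in \Sigma$ interchange the two copies. Then $\tau$ normalizes $U$, so it acts compatibly on $B = X/U$ and on $H^*(BU)$. Since $\tau$ is a product of $q$ transpositions, it reverses the orientation of $W$.

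Let $w \in W$ be the vector which is $1$ on the first copy and $-1$ on the second. Its orthogonal complement $W'$ in $W$ is a representation of $U$ of dimension $r-2$ without non-zero fixed vectors. Orient $W'$ and let $e' \in H^{r-2}(BU)$ be its Euler class. Since $\tau w = -w$, the element $\tau$ preserves the orientation of $W'$. Hence
\begin{equation} \label{eq plus}
\tau^* e' = e'.
\end{equation}

Suppose that $s : X \to S(W)$ is a $\Sigma$-map. The hyperplanes $s(x)^\perp \subset W$ form a $\Sigma$-vector bundle of rank $r-2$ over $X$. We orient them by the normal vector $s(x)$ and a fixed orientation of $W$. This orientation is preserved by $U$ and reversed by $\tau$. So we obtain an oriented vector bundle $\xi$ over $B$, whose Euler class $e \in H^{r-2}(B)$ satisfies
\begin{equation} \label{eq minus}
\tau^* e = -e.
\end{equation}

Let $\xi'$ be the bundle over $B$ associated to $W'$. Both $\xi \oplus \RR$ and $\xi' \oplus \RR$ are isomorphic to the bundle associated to $W$. Thus $\xi$ and $\xi'$ have the same Pontryagin classes. For an oriented bundle of even rank, the top Pontryagin class is the square of the Euler class \cite[Corollary 15.8]{MS}. Therefore $e^2 = e'^2$ in $H^{2r-4}(B)$.

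Apply (b) with $n = 2r-4$. Since $r - 2 < 2r-4$, we may regard $e$ as an element of $H^*(BU)$, and both \eqref{eq minus} and $e^2 = e'^2$ hold in $H^*(BU)$. Now pass to the quotient by nilpotent elements, which is an integral domain by (a). There we have $e = \pm e'$. By \eqref{eq plus} and \eqref{eq minus} we get $2e' = 0$. This contradicts (a), because $p$ is odd.
\end{proof}

\section{Proof of Theorem \ref{thm main}}

By Corollary \ref{cor reduction}, it is enough to compute $\ind_W(E_{c+1})$. This number is at least $1$.

Suppose first that $r$ is a prime power. The sphere $S(W^m)$ is $(m(r-1)-2)$-connected, so it receives a $\Sigma$-map from $E_{c+1}$ if $m(r-1) \ge c+2$. If $m(r-1) \le c+1$, then there is no such map by Proposition \ref{prop prime power}. Hence $\ind_W(E_{c+1}) = \lceil (c+2)/(r-1) \rceil$.

Suppose next that $r = 2q$ for an odd prime power $q > 1$. If $c \le 2r-6$, then $\dim E_{c+1} \le 2r-5$, and Proposition \ref{prop existence} gives $\ind_W(E_{c+1}) = 1$. If $c \ge 2r-5$, then Proposition \ref{prop twice} and Theorem \ref{thm quoted} (1) give $\ind_W(E_{c+1}) = 2$.

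For all other $r$, Theorem \ref{thm quoted} (2) gives $\ind_W(E_{c+1}) = 1$. \qed

\begin{rem}
The failure of Conjecture \ref{conj} does not depend on Theorem \ref{thm quoted}. If $r$ is not a prime power, then Theorem \ref{thm transfer} and Proposition \ref{prop existence} already show that $A(\Sd^k(E_{r-1}))$ is a counterexample with $t = 2$ for large $k$. With Theorem \ref{thm quoted} (1), one obtains more: every non-empty finite free $\Sigma_r$-simplicial complex is $\Sigma_r$-homotopy equivalent to the box complex of a $3$-colorable $r$-graph.
\end{rem}

\section{Proof of Theorem \ref{thm survive}}

We first prove (1). Let $f : V(H) \to [t]$ be an assignment in which no edge has $q$ vertices of one color, and let $N'_t$ be the $q$-relation of non-constant tuples in $[t]^q$. Then
$$(x_1, \dots, x_r) \mapsto (f(x_1), \dots, f(x_q))$$
is a $\Sigma_q$-simplicial map $C(H) \to C(N'_t)$. By Lemma \ref{lem sphere} and Proposition \ref{prop prime power}, both applied with $q$ in place of $r$, the complex $C(H)$ is not $((t-1)(q-1)-1)$-connected.

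We turn to (2), where we may assume that $q < r$. For each $I \subset [r]$ with $|I| > q$, let $Y_I$ be the unit sphere of $\{ y \in (\RR^2)^I \; | \; \sum_{i \in I} y_i = 0\}$. An element $g \in \Sigma$ maps $Y_I$ to $Y_{g(I)}$, so $\Sigma$ acts on the product $Y = \prod_I Y_I$.

Let $y \in Y$. Every orbit of the stabilizer of $y$ on $[r]$ has at most $q$ elements. Indeed, if $I$ were a larger orbit, then all entries of the component $y_I$ would be equal, and hence zero. Choose a metric on the compact space $Z = (Y \times [r])/\Sigma$, and write $[y,i]$ for its points. We have just seen that no $q+1$ of the points $[y,1], \dots, [y,r]$ coincide. By compactness there is $\varepsilon > 0$ such that, for every $y$, any $q+1$ of these points form a set of diameter at least $3\varepsilon$. Divide $Z$ into $t$ parts of diameter less than $\varepsilon$. The number $t$ depends only on $r$.

Let $X = |E_{c+1}|$. For $q < j \le r$, the quotient $X/\Sigma_{r-j}$ by the permutations of the last $r-j$ letters is a finite free $\Sigma_j$-complex, which is simplicial after subdivision. Since $j$ is not a prime power, Theorem \ref{thm quoted} (1) gives a map $f_j : X \to Y_{[j]}$ which is equivariant under $\Sigma_j \times \Sigma_{r-j}$. For $I = g([j])$ put $f_I(x) = g f_j(g^{-1}x)$. This does not depend on the choice of $g$, and the maps $f_I$ together form a $\Sigma$-map $f : X \to Y$.

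Take $k$ so large that Theorem \ref{thm transfer} applies to $H = A(\Sd^k(E_{c+1}))$, and that each map $x \mapsto [f(x),i]$ varies by less than $\varepsilon$ on every simplex of $\Sd^k(E_{c+1})$. Then $C(H)$ is $c$-connected. Color the vertex $[v,i]$ of $H$ by the part of $Z$ containing $[f(v),i]$.

Suppose that an edge $u(v_1, \dots, v_r)$ has the same color at all positions $i \in J$, where $|J| = q+1$. Each point $[f(v_1),i]$ is at distance less than $\varepsilon$ from $[f(v_i),i]$. Hence the set $\{ [f(v_1),i] \; | \; i \in J\}$ has diameter less than $3\varepsilon$, contrary to the choice of $\varepsilon$. \qed

\begin{thebibliography}{99}

\bibitem{Alishahi} M. Alishahi, {\it Colorful subhypergraphs in uniform hypergraphs}, arXiv:1605.06701.

\bibitem{AFL} N. Alon, P. Frankl, L. Lov\'asz, {\it The chromatic number of Kneser hypergraphs}, Trans. Amer. Math. Soc. {\bf 298} (1986), 359--370.

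\bibitem{AKa} S. Avvakumov, R. Karasev, {\it Equipartition of a segment}, Math. Oper. Res. {\bf 48} (2023), 194--202.

\bibitem{AKS} S. Avvakumov, R. Karasev, A. Skopenkov, {\it Stronger counterexamples to the topological Tverberg conjecture}, Combinatorica {\bf 43} (2023), 717--727.

\bibitem{AKu} S. Avvakumov, S. Kudrya, {\it Vanishing of all equivariant obstructions and the mapping degree}, Discrete Comput. Geom. {\bf 66} (2021), 1202--1216.

\bibitem{AJ} S. Azarpendar, A. Jafari, {\it On some topological and combinatorial lower bounds on chromatic number of Kneser type hyper graphs}, arXiv:2002.01748.

\bibitem{CJ} M. C. Crabb, I. M. James, {\it Fibrewise Homotopy Theory}, Springer, 1998.

\bibitem{Csorba} P. Csorba, {\it Homotopy types of box complexes}, Combinatorica {\bf 27} (2007), 669--682.

\bibitem{DKV} H. R. Daneshpajouh, R. Karasev, A. Yu. Volovikov, {\it Hedetniemi's conjecture from the topological viewpoint}, arXiv:1806.04963.

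\bibitem{tomDieck} T. tom Dieck, {\it Transformation Groups}, de Gruyter, 1987.

\bibitem{Dochtermann} A. Dochtermann, {\it The universality of Hom complexes of graphs}, Combinatorica {\bf 29} (2009), 433--448.

\bibitem{DS} A. Dochtermann, C. Schultz, {\it Topology of Hom complexes and test graphs for bounding chromatic number}, Israel J. Math. {\bf 187} (2012), 371--417.

\bibitem{Hatcher} A. Hatcher, {\it Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Kriz} I. K\v{r}\'{\i}\v{z}, {\it Equivariant cohomology and lower bounds for chromatic numbers}, Trans. Amer. Math. Soc. {\bf 333} (1992), 567--577; correction, ibid. {\bf 352} (2000), 1951--1952.

\bibitem{Lange} C. Lange, {\it On generalised Kneser colourings}, arXiv:math/0312067.

\bibitem{Lovasz} L. Lov\'asz, {\it Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A {\bf 25} (1978), 319--324.

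\bibitem{Matousek} J. Matou\v{s}ek, {\it Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Matsushita} T. Matsushita, {\it $\ZZ_2$-indices and Hedetniemi's conjecture}, Discrete Comput. Geom. {\bf 62} (2019), 662--673.

\bibitem{MS} J. W. Milnor, J. D. Stasheff, {\it Characteristic Classes}, Princeton University Press, 1974.

\bibitem{Ozaydin} M. \"Ozaydin, {\it Equivariant maps for the symmetric group}, preprint, University of Wisconsin--Madison, 1987.

\bibitem{Volovikov} A. Yu. Volovikov, {\it On a topological generalization of the Tverberg theorem}, Math. Notes {\bf 59} (1996), 324--326.

\bibitem{Wrochna} M. Wrochna, {\it On inverse powers of graphs and topological implications of Hedetniemi's conjecture}, J. Combin. Theory Ser. B {\bf 139} (2019), 267--295.

\end{thebibliography}

\end{document}
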